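\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the thick trace theorem\\ for the Hyperbolic Radial Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Coupier, Flammant \& Tran (2023) showed that the hyperbolic Radial Spanning Tree has no thin infinite subtree: almost surely, if a vertex has infinitely many descendants, then the directions of the infinite paths issued from it form a set of positive measure. We give a short proof of this theorem, in every dimension and for every intensity. It uses first moment bounds and L\'evy's zero-one law, and assumes no earlier result on the tree. It also yields more. The descendants of such a vertex include all the Poisson points of a truncated cone, so that its trace at infinity has non-empty interior.
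\end{abstract}

\section{Introduction}

A basic question about an infinite geometric random tree is where its infinite paths go. Howard \& Newman \cite[Proposition 2.8]{HN} answered it for \textit{straight} trees, in which the subtree of a remote vertex is seen from the root under a small angle. Under mild conditions, each infinite path of such a tree has a limiting direction, and all directions occur. This applies to the Euclidean Radial Spanning Tree (RST), which joins each point of a Poisson Point Process (PPP) to its nearest neighbour among the points closer to the origin. Its straightness is due to Baccelli \& Bordenave \cite{BB} in the plane and to Garcia-Sanchez \cite{GS} in higher dimensions. Coupier, Flammant \& Tran \cite{CFT1} defined the same tree in the hyperbolic space $\HH^{d+1}$ and proved that it is straight too.

Straightness does not limit the number of paths sharing a direction. In planar models one expects at most two, as Coupier \cite{C} proved for exponential last-passage percolation. Coupier, Flammant \& Tran obtained this property for the RST in $\HH^2$ from a theorem valid in all dimensions \cite[Theorem 3.5]{CFT2}: almost surely (a.s.), each infinite set of descendants leaves on the boundary of $\HH^{d+1}$ a trace of positive measure. The purpose of this paper is to give a simpler proof of that theorem, in a stronger form (Theorem \ref{Thm:main}).

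We keep the outline of \cite{CFT2}. An infinite subtree has infinitely many edges of length at least $\delta$. Each of them gives the subtree a chance, bounded from below, of leaving a thick trace, and martingale convergence concludes. The difficulty lies in the lower bound. In \cite{CFT2}, vertices with a thick trace are first produced by a second moment argument, which rests on the fluctuation bounds of \cite[Proposition 2.6]{CFT1}. One such vertex is then localized in a small ball, its subtree is shown to stabilize, and it is grafted on the given subtree by emptying a region.

Here we show directly that the outer endpoint $x$ of a long edge may capture a whole cone. If a bounded region is emptied \textit{around} the cone, rather than inside it, the first points of the cone are forced to descend from $x$. Paths coming from farther away do not deviate enough to leave the cone, by a single union bound (Lemma \ref{Lem:deviation}). The same bound gives straightness. As a result, the moment estimates of \cite{CFT1} are not needed, nor are the coverings, block percolation, density estimates and stabilization of \cite{CFT2}.

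The capture of a cone has a close relative in the nearest-neighbour colouring of a Euclidean cube by a Poisson rain, where Preater \cite{Pr} and Basdevant, Blanc, Curien \& Singh \cite{BBCS} construct monochromatic balls. The proof of \cite[Lemma 2.1]{BBCS} also empties an annulus and then excludes holes and long chains scale by scale. Our Lemmas \ref{Lem:capture} and \ref{Lem:deviation} can be read as a hyperbolic version of that scheme. The factor $1/N!$ used to count ordered chains is a classical device from random sequential adsorption, see e.g.\ \cite{Pe}.

Section \ref{Sect:geom} fixes the notations and Section \ref{Sect:results} states the theorem. Section \ref{Sect:proof} proves it from the deviation bound, which is established in Section \ref{Sect:deviation}.

\section{Hyperbolic geometry and notations}
\label{Sect:geom}

\noindent
\textbf{Notations.} Let $d\geq 1$, and let $\HH^{d+1}$ be the hyperbolic space of curvature $-1$, with distance $d(\cdot,\cdot)$ and origin $0$ (see \cite{R} for background). We write $z=(r;u)$ for the point with radius $|z|:=d(0,z)=r$ and direction $u\in\mathbb{S}^d$. The boundary $\partial\HH^{d+1}$ is identified with $\mathbb{S}^d$: a sequence $(r_j;u_j)$ converges to $u\in\partial\HH^{d+1}$ when $r_j\to\infty$ and $u_j\to u$. The angle between two directions, or between the directions of two points, is denoted by $\angle(\cdot,\cdot)$. The open ball with center $z$ and radius $\rho$ is $B(z,\rho)$. We set $B(\rho):=B(0,\rho)$ and $\overline{B}(\rho):=\{z : |z|\leq\rho\}$.

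\medskip
\noindent
\textbf{Generalities on hyperbolic geometry.} Let $\sigma$ be the uniform probability measure on $\mathbb{S}^d$. As in \cite{CFT2}, the volume is normalized by
\[
d\Vol(r;u)=\sinh(r)^d\,dr\,d\sigma(u)~.
\]
All balls of radius $\rho$ have the same volume $V(\rho)$, and $V(\rho)\geq ce^{\rho}$ for $\rho\geq 1$. A spherical cap of angular radius $\theta$ has $\sigma$-measure at most $C\theta^d$. Throughout, $c$ and $C$ are positive constants that may vary, and depend only on $d$ and on the intensity $\lambda$ introduced below.

The metric reads $dr^2+\sinh(r)^2du^2$ in polar coordinates. Hence
\begin{equation}
\label{eq:dist}
d\big((r;u),(r;v)\big)\leq \sinh(r)\,\angle(u,v)~.
\end{equation}
Moreover, a geodesic segment of length at most $L$ starting at $y$ stays outside $B(|y|-L)$, so
\begin{equation}
\label{eq:angle}
d(y,z)\leq L<|y| \quad\Longrightarrow\quad \angle(y,z)\leq \frac{L}{\sinh(|y|-L)}~.
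\end{equation}
Finally, for $w\neq x$, the set $\{q : d(q,w)\leq d(q,x)\}$ is a half-space and is therefore convex.

\section{Main result}
\label{Sect:results}

\noindent
\textbf{The hyperbolic RST.} Let $\NN$ be a PPP in $\HH^{d+1}$ with intensity measure $\lambda\Vol$, where $\lambda>0$. A.s.\ the mutual distances between points of $\NN\cup\{0\}$ are all different.

\begin{definition}
The \emph{ancestor} $A(z)$ of $z\in\NN$ is the point of $(\NN\cup\{0\})\cap B(|z|)$ nearest to $z$. The \emph{Radial Spanning Tree} has vertex set $\NN\cup\{0\}$ and edges $(z,A(z))$, $z\in\NN$.
\end{definition}

We put $A(0):=0$ and write $A^m$ for the $m$-th iterate of $A$. A long edge requires a large empty ball: if $y=(s;v)\in\NN$ and $d(y,A(y))\geq L$, then $L\leq s$ and
\begin{equation}
\label{eq:hole}
\NN\cap B\big((s-L/2;v),L/2\big)=\emptyset~,
\end{equation}
because this ball lies in $B(y,L)\cap B(s)$.

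\medskip
\noindent
\textbf{Trace on the boundary.} The set of \textit{descendants} of $z$ is $\DD(z):=\{y : A^m(y)=z \text{ for some } m\geq 0\}$. An \textit{infinite path} is a sequence $(z_j)_{j\geq 0}$ of distinct vertices with $A(z_{j+1})=z_j$. The \textit{trace at infinity} $\DD^\infty(z)\subset\partial\HH^{d+1}$ is the set of limits of the infinite paths contained in $\DD(z)$.

\begin{theorem}
\label{Thm:main}
Let $d\geq 1$ and $\lambda>0$. A.s., for every $z\in\NN$ such that $\DD(z)$ is infinite, the trace $\DD^\infty(z)$ contains a non-empty open spherical cap. In particular, a.s.\ every $z\in\NN$ has finitely many descendants or satisfies $\sigma(\DD^\infty(z))>0$.
\end{theorem}

The last sentence is \cite[Theorem 3.5]{CFT2}. In $\HH^2$, where edges do not cross, it implies that no direction is shared by three infinite paths issued from the root \cite[Corollary 3.6]{CFT2}.

\section{Proof of Theorem \ref{Thm:main}}
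\label{Sect:proof}

\subsection{Global strategy}

List the vertices $Z_0=0,Z_1,Z_2,\ldots$ by increasing radius. Let $\FF_n$ be the $\sigma$-field generated by $Z_0,\ldots,Z_n$, which determines the ancestors of these vertices, and let $\PP_n:=\PP(\,\cdot\,|\,\FF_n)$. The numbers $\lambda V(|Z_n|)$, $n\geq 1$, are the arrival times of a rate one Poisson process, and the directions are independent uniform marks. So, under $\PP_n$, the points outside $\overline{B}(|Z_n|)$ form a PPP with intensity $\lambda\Vol$ on that region.

All first moments will be computed with the Mecke formula \cite[Theorem 4.4]{LP}: for a PPP $\Pi$ with diffuse $\sigma$-finite intensity measure $\mu$ and a measurable $f\geq 0$,
\[
\EE\sum_{\substack{y_1,\ldots,y_m\in\Pi\\ \text{distinct}}} f(y_1,\ldots,y_m,\Pi)=\int \EE f\big(y_1,\ldots,y_m,\Pi\cup\{y_1,\ldots,y_m\}\big)\,d\mu^{\otimes m}~.
\]

Writing $Z_n=(r;u)$, with an arbitrary fixed $u$ when $n=0$, we define for $a>0$ the truncated cone
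\[
K_n(a):=\big\{(s;v) : \ s>r,\ \angle(u,v)\leq ae^{-r}\big\}~.
\]
Fix once and for all $\delta\in(0,1)$ such that $\lambda V(\delta)<1$. We call $x\in\NN$ \textit{isolated} if $d(x,A(x))\geq\delta$. The theorem follows from three lemmas.

\begin{lemma}
\label{Lem:isolated}
A.s., for every $z\in\NN$, if $\DD(z)$ is infinite then it contains infinitely many isolated vertices.
\end{lemma}

\begin{lemma}
\label{Lem:capture}
There is $\eps=\eps(d,\lambda)>0$ such that for every $n\geq 1$, a.s.\ on the event that $Z_n$ is isolated,
\[
\PP_n\big(\NN\cap K_n(\delta/2)\subset\DD(Z_n)\big)\geq\eps~.
\]
\end{lemma}

\begin{lemma}
\label{Lem:trace}
A.s., for every $z\in\NN$, the trace $\DD^\infty(z)$ is the set of accumulation points of $\DD(z)$ in $\partial\HH^{d+1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Fix $i\geq 1$. Let $T$ be the event that $\NN\cap K_n(\delta/2)\subset\DD(Z_i)$ for some $n\geq 1$, and let $E_n\in\FF_n$ be the event that $Z_n$ is an isolated descendant of $Z_i$. By Lemma \ref{Lem:capture}, $\PP_n(T)\geq\eps$ on $E_n$. By Lemma \ref{Lem:isolated}, if $\DD(Z_i)$ is infinite then $E_n$ occurs for infinitely many $n$. But $\PP_n(T)\to\ind_T$ a.s.\ by L\'evy's zero-one law. Hence $T$ occurs a.s.\ on the event that $\DD(Z_i)$ is infinite.

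Every neighbourhood of a boundary point has infinite volume. Using a countable base, we see that a.s.\ $\NN$ accumulates at all points of $\partial\HH^{d+1}$. On $T$, the set $\DD(Z_i)$ therefore accumulates at all points of an open cap, and this cap lies in $\DD^\infty(Z_i)$ by Lemma \ref{Lem:trace}. There are countably many $i$, so the proof is complete.
\end{proof}

\subsection{Proof of Lemma \ref{Lem:isolated}}

Link two Poisson points when their distance is less than $\delta$. In this locally finite graph, the expected number of self-avoiding walks with $m$ steps starting in $B(R)$ is $\lambda V(R)(\lambda V(\delta))^m$. It tends to $0$ as $m\to\infty$ for each $R$, so a.s.\ all components are finite.

Starting from $y\in\DD(z)$, iterate $A$ until reaching $z$ or an isolated vertex. The edges used on the way are shorter than $\delta$. Thus $\DD(z)$ is covered by the components of $z$ and of its isolated descendants, and it is finite if those are finitely many. \qed

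\subsection{Proof of Lemma \ref{Lem:capture}}

We use the following bound on angular deviations, proved in Section \ref{Sect:deviation}.

\begin{lemma}
\label{Lem:deviation}
For each $a\in(0,1)$ there is an integer $h=h(a)\geq 1$, depending only on $a$, $d$ and $\lambda$, with the following property. Let $n\geq 0$ and $r:=|Z_n|$. Let $G_n(a)$ be the event that, for all $y\in\NN\cap K_n(\pi)$ and $m\geq 1$,
\begin{equation}
\label{eq:G}
|A^{m-1}(y)|\geq r+h \quad\Longrightarrow\quad |A^m(y)|>r \ \text{ and } \ \angle\big(y,A^m(y)\big)\leq ae^{-r}~.
\end{equation}
Then $\PP_n(G_n(a))\geq 1-a$ a.s.
\end{lemma}

We work under $\PP_n$ and assume that $x:=Z_n=(r;u)$ is isolated. Set
\[
h:=h(\delta/2)~,\qquad K:=K_n(\delta)~,\qquad U:=B(x,2h+2)\setminus\big(\overline{B}(r)\cup K\big)~.
\]
Let $A'$ and $\DD'$ denote ancestors and descendants in the RST built on $\NN':=\NN\setminus U$.

\medskip
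\noindent
\textbf{Step 1.} \textit{Every $y=(s;v)\in K$ is closer to $x$ than to any other vertex $w\in\overline{B}(r)$.}

Let $p:=(r;v)$. By \eqref{eq:dist}, $d(p,x)<\delta/2$. Since $|w|<r$ and $x$ is isolated, $d(x,w)\geq\delta$, and so $d(p,w)>d(p,x)$. The convex set $\{q : d(q,w)\leq d(q,x)\}$ thus contains $0$ but not $p$. As $p$ lies on the geodesic from $0$ to $y$, this set does not contain $y$.

\medskip
\noindent
\textbf{Step 2.} \textit{Every Poisson point $y\in K\cap B(r+h)$ belongs to $\DD'(x)$.}

With $p$ as above, $d(y,x)\leq d(y,p)+d(p,x)<h+1$. Since $|x|<|y|$, we have $d(y,A'(y))\leq d(y,x)$, and hence $A'(y)\in B(x,2h+2)$. But $A'(y)\notin U$, so $A'(y)$ lies in $\overline{B}(r)$ or in $K$. In the first case $A'(y)=x$ by Step 1. In the second case $A'(y)$ is a Poisson point of $K\cap B(r+h)$ with a smaller radius, and we repeat the argument. We reach $x$ after finitely many steps.

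\medskip
\noindent
\textbf{Step 3.} \textit{On $G_n(\delta/2)$, every Poisson point $y\in K_n(\delta/2)$ belongs to $\DD'(x)$.}

Let $m\geq 0$ be the least integer such that $|A^m(y)|<r+h$. By \eqref{eq:G}, the points $y,A(y),\ldots,A^m(y)$ all lie in $K$, and hence in $\NN'$. An edge of the RST survives the deletion of points other than its endpoints. So $y\in\DD'(A^m(y))$, while $A^m(y)\in\DD'(x)$ by Step 2.

\medskip
\noindent
\textbf{Conclusion.} By Step 3 and Lemma \ref{Lem:deviation}, the event $\{\NN'\cap K_n(\delta/2)\subset\DD'(x)\}$ has $\PP_n$-probability at least $1/2$. It depends only on $\NN'$, so under $\PP_n$ it is independent of $\{\NN\cap U=\emptyset\}$. On the latter event $\NN=\NN'$. Therefore
\[
\PP_n\big(\NN\cap K_n(\delta/2)\subset\DD(x)\big)\geq \tfrac12\, e^{-\lambda\Vol(U)}\geq \tfrac12\, e^{-\lambda V(2h+2)}=:\eps~,
\]
and this number depends only on $d$ and $\lambda$. \qed

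\subsection{Proof of Lemma \ref{Lem:trace}}

We check that the tree is locally finite and straight, and then follow Howard \& Newman \cite{HN}. By \eqref{eq:hole} with $L=|y|-R$, the expected number of Poisson points $y\notin B(R)$ with $A(y)\in B(R)$ is at most
\[
\lambda\int_R^\infty e^{-\lambda V((s-R)/2)}\sinh(s)^d\,ds<\infty~.
\]
So a.s.\ all degrees are finite. Next, take $n=0$ in Lemma \ref{Lem:deviation}, so that $r=0$ and $K_0(\pi)=\HH^{d+1}\setminus\{0\}$. On $G_0(a)$ we have $\angle(y,z)\leq a$ whenever $|z|\geq h(a)$ and $y\in\DD(z)$. By the Borel--Cantelli lemma, $G_0(2^{-\ell})$ occurs for all large $\ell$. Thus a.s.
\begin{equation}
\label{eq:straight}
\sup_{y\in\DD(z)}\angle(y,z)\longrightarrow 0 \qquad\text{as } |z|\to\infty,\ z\in\NN~.
\end{equation}

Suppose now that $\DD(z)$ accumulates at $v\in\partial\HH^{d+1}$. Since $z_0:=z$ has finitely many children, one of them, say $z_1$, is such that $\DD(z_1)$ accumulates at $v$. Iterating gives an infinite path $(z_j)$ such that each $\DD(z_j)$ accumulates at $v$. Then $|z_j|\to\infty$, and $\angle(z_j,v)\to 0$ by \eqref{eq:straight}. So $v\in\DD^\infty(z)$. The reverse inclusion holds by definition. \qed

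\section{Proof of Lemma \ref{Lem:deviation}: uniformity in $r$}
\label{Sect:deviation}

We work under $\PP_n$. Below, ``$k$ large'' means larger than a constant depending only on $d$ and $\lambda$. For integers $k\geq 1$, consider the layers
\[
Q_k:=K_n(5)\cap\{y : \ r+k\leq|y|<r+k+1\}~,
\]
which satisfy $\Vol(Q_k)\leq e^{d(r+k+1)}\,C(5e^{-r})^d\leq Ce^{dk}$, and set
\[
L_k:=4\log k~,\qquad \theta_k:=k^5e^{-r-k}~,\qquad N_k:=k^{6d}~.
\]
We say that $Q_k$ is \textit{bad} if it contains either
\begin{itemize}
\item[(i)] a Poisson point $y$ with $d(y,A(y))>L_k$, or
\item[(ii)] Poisson points $y_0,\ldots,y_{N_k}$ with $|y_0|>\cdots>|y_{N_k}|$ and $\angle(y_{j-1},y_j)\leq\theta_k$ for $1\leq j\leq N_k$.
\end{itemize}

\noindent
\textbf{Step 1: bad layers are rare.} For $k$ large, $k-L_k\geq 1$. If $y\in Q_k$, the ball of \eqref{eq:hole} with $L=L_k$ then lies outside $\overline{B}(r)$, and its volume is $V(2\log k)\geq ck^2$. By the Mecke formula, (i) has probability at most
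\[
\lambda\Vol(Q_k)\,e^{-\lambda V(2\log k)}\leq Ce^{dk-ck^2}~.
\]

For (ii), write $N=N_k$ and apply the Mecke formula in polar coordinates. Given $y_0$, the directions of $y_1,\ldots,y_N$ contribute a factor at most $(C\theta_k^d)^N$. Their radii are ordered and lie in $[r+k,r+k+1)$, so they contribute at most $e^{d(r+k+1)N}/N!$. Note that $r$ cancels in the product. Using $N!\geq(N/e)^N$, we find that for $k$ large, (ii) has probability at most
\[
\lambda\Vol(Q_k)\,\frac{(Ck^{5d})^N}{N!}\leq Ce^{dk}\Big(\frac{Ce}{k^d}\Big)^{N}\leq Ce^{dk}\,2^{-k^{6d}}~.
\]

Both bounds are summable in $k$ and do not involve $r$. We can therefore choose $h=h(a)$ so large that, with $\PP_n$-probability at least $1-a$, no layer $Q_k$ with $k\geq h$ is bad. Increasing $h$, we also ensure that
\begin{equation}
\label{eq:h}
\sum_{k\geq h}k^{6d+5}e^{-k}\leq a~,\qquad\text{and}\qquad k-L_k\geq 1,\ \ 3L_k\leq k \ \ \text{ for all } k\geq h~.
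\end{equation}

\medskip
\noindent
\textbf{Step 2: if no $Q_k$ with $k\geq h$ is bad, then $G_n(a)$ occurs.} Let $w\in\NN\cap Q_k$ with $k\geq h$. Since (i) fails, $d(w,A(w))\leq L_k$. By \eqref{eq:angle}, \eqref{eq:h} and the inequality $\sinh t\geq e^t/3$ for $t\geq 1$,
\begin{equation}
\label{eq:step}
|A(w)|>r \qquad\text{and}\qquad \angle\big(w,A(w)\big)\leq 3L_k\,e^{L_k-r-k}\leq\theta_k~.
\end{equation}

Now let $y\in\NN\cap K_n(\pi)$ and $y_j:=A^j(y)$. We prove \eqref{eq:G} by induction on $m\geq 1$. Assume that it holds for all smaller values of $m$, and that $|y_{m-1}|\geq r+h$. Then $y_0,\ldots,y_{m-1}$ have radii at least $r+h$ and lie in $K_n(\pi+a)\subset K_n(5)$. So each of them belongs to a layer $Q_k$ with $k\geq h$, and satisfies \eqref{eq:step}. In particular $|y_m|>r$.

The radii decrease, so the indices $j<m$ with $y_j\in Q_k$ are consecutive. By \eqref{eq:step} and the failure of (ii), there are at most $N_k$ of them. Hence
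\[
\angle(y,y_m)\leq\sum_{j<m}\angle(y_j,y_{j+1})\leq\sum_{k\geq h}N_k\theta_k=e^{-r}\sum_{k\geq h}k^{6d+5}e^{-k}\leq ae^{-r}~.
\]
This proves Lemma \ref{Lem:deviation}, and with it Theorem \ref{Thm:main}. \qed

\end{document}
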